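\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\Ccpt}{C^\infty_{\mathrm{cpt}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hess}{\operatorname{Hess}}

\title{A short proof of loss of regularity for Kolmogorov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hairer, Hutzenthaler and Jentzen discovered that a Kolmogorov partial
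differential equation (PDE) with bounded smooth coefficients and a smooth,
compactly supported initial function need not have a bounded classical solution,
and that its unique bounded viscosity solution need not be locally H\"older
continuous. Their proof combines estimates for oscillatory integrals with a
comparison theory built on the Crandall--Ishii lemma. In this article we give a
short, self-contained proof which needs neither. We use a drift that does not
change sign along the relevant trajectories, so that the loss of regularity can
be read off from a Gaussian density. Uniqueness follows directly from the
definition of a viscosity solution, with the smooth solutions of truncated
equations as test functions. The counterexample has two space dimensions, which
is the least possible number. The same Gaussian bound also yields the two
companion results of these authors, on nowhere H\"older continuous dependence on
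the initial value and on the failure of all polynomial convergence rates for the
Euler scheme.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

The purpose of this article is to give an elementary proof of the \emph{loss of
regularity} theorem of Hairer, Hutzenthaler and Jentzen~\cite{HHJ}. We first
discuss this theorem, which concerns linear PDEs, and then its counterparts for
stochastic differential equations (SDEs) and for their numerical approximation.

\medskip
\emph{Regularity of linear partial differential equations.}
Let $d\in\N$, let $\mu\colon\R^d\to\R^d$ be bounded and smooth, let
$A\in\R^{d\times d}$ be symmetric and nonnegative, and let
$\varphi\in\Ccpt(\R^d)$. We consider the Kolmogorov equation
\begin{equation}\label{eq:PDE}
  \partial_t u=\CL u:=\tr(A\Hess_x u)+\langle\mu,\nabla_x u\rangle,
  \qquad u(0,\cdot)=\varphi,
\end{equation}
on $Q:=(0,\infty)\times\R^d$. It has a smooth solution if $A=0$, if
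H\"ormander's bracket condition~\cite{Hormander} holds, or if all derivatives of
$\mu$ are bounded. The main result of~\cite{HHJ}, Theorem~1.1 there, says that
this fails in general. We prove it in the following form, which also specifies
the dimension.

\begin{theorem}[Loss of regularity with bounded smooth coefficients]
\label{thm:main}
For $d=2$ there exist a bounded smooth $\mu$, a symmetric nonnegative matrix $A$
and a function $\varphi\in\Ccpt(\R^2)$ such that \eqref{eq:PDE} has no bounded
classical solution. Moreover, \eqref{eq:PDE} has exactly one bounded viscosity
solution, and this solution is not locally H\"older continuous on $Q$.
\end{theorem}

Theorem~\ref{thm:main} is the combination of Theorem~\ref{thm:example} in
Section~\ref{sec:examples} and Theorem~\ref{thm:viscosity} in
Section~\ref{sec:solutions}. The equation for which we prove it is
\begin{equation}\label{eq:examplePDE}
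  \frac{\partial u}{\partial t}
  =\frac12\,\frac{\partial^2u}{\partial x_2^2}
  +\tanh\bigl(x_1\exp(x_2^3)\bigr)\,\frac{\partial u}{\partial x_1}.
\end{equation}
There is no such example with $d=1$; see Remark~\ref{rem:dimension}.

The proof in~\cite{HHJ} has two parts, and we replace both. The first part treats
a three-dimensional equation with the drift $\cos(x_3\exp(x_2^3))$ by means of an
inequality for oscillatory integrals and a Brownian bridge decomposition
\cite[Lemmas~3.2 and~3.3]{HHJ}. We keep the amplifying factor $\exp(x_2^3)$,
which is the decisive idea of~\cite{HHJ}, and we use an invariant line
$\{x_1=0\}$ as in \cite[Section~2]{HHJ}. Oscillations, however, turn out to be
unnecessary. At distance $h$ to the right of this line the drift in
\eqref{eq:examplePDE} is positive, and it exceeds $\frac12$ as soon as
$x_2\ge|\ln h|^{1/3}$. Brownian motion reaches this level with a probability of
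order $\exp(-C|\ln h|^{2/3})$, which decays more slowly than every power of $h$.

The second and much longer part identifies the probabilistic solution as the
unique viscosity solution \cite[Sections~4.1--4.4]{HHJ}. It uses semijets,
doubling of variables, the Crandall--Ishii lemma \cite[Theorem~3.2]{CIL} and a
rescaling by a Lyapunov function. Later extensions, such as Beck, Hutzenthaler
and Jentzen~\cite{BHJ}, follow the same route. These tools serve to compare two
nonsmooth functions with each other, and we never need to do so. Cutting off
$\mu$ outside a large ball produces a smooth function which solves the
\emph{original} equation inside that ball. After adding a small multiple of a
Lyapunov function, we can use it as a test function for any bounded viscosity
solution. Proving uniqueness by comparison with regular approximations is an
established idea; it goes back at least to Lions~\cite{Lions}, and the proof of
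Theorem~2.1 in Krylov~\cite{Krylov} is an instance for uniformly parabolic
equations. Here it applies with no estimate on derivatives that is uniform in the
cutoff. We do not recover the general well-posedness result
\cite[Theorem~4.16]{HHJ} for locally Lipschitz coefficients, which
Theorem~\ref{thm:main} does not require.

\medskip
\emph{Regularity of stochastic differential equations.}
Let $W$ be a standard $m$-dimensional Brownian motion with continuous paths, let
$B\in\R^{d\times m}$, and consider
\begin{equation}\label{eq:SDE}
  X^x(t)=x+\int_0^t\mu(X^x(s))\,ds+BW(t),\qquad t\ge0,\ x\in\R^d.
\end{equation}
For each path of $W$ this is an ordinary differential equation (ODE) for $X^x-BW$
with a bounded, locally Lipschitz right-hand side. It therefore has a unique
global solution, which is continuous in $(t,x)$. We write
$(P_tf)(x)=\E[f(X^x(t))]$. Since $X^x(t)-x-BW(t)$ is bounded by
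$t\|\mu\|_\infty$, dominated convergence shows that $\E[X^x(t)]$ and
$(P_t\varphi)(x)$ are continuous in $(t,x)$. The next result, Theorem~1.2
of~\cite{HHJ}, shows that H\"older continuity can fail on every open set.

\begin{theorem}[Loss of regularity on every open set]\label{thm:nowhere}
For $d=m=3$ there exist a bounded smooth $\mu$ and a matrix $B$ with the following
property. For every $t>0$ and every nonempty open set $O\subset\R^3$, the
continuous map $x\mapsto\E[X^x(t)]$ is not locally H\"older continuous on $O$,
and there is a $\varphi\in\Ccpt(\R^3)$ such that the continuous function
$P_t\varphi$ is not locally H\"older continuous on $O$.
\end{theorem}

Theorem~\ref{thm:nowhere} is proved at the end of Section~\ref{sec:examples}.
Jentzen, Kuckuck, M\"uller-Gronbach and Yaroslavtseva~\cite{JKMY} have constructed
further examples of non-H\"older dependence on the initial value. These have
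dimension at least five and an unbounded drift, whose derivative grows only
polynomially. Conditions under which regularity is preserved are given by
Chak~\cite{Chak}.

\medskip
\emph{Numerical approximation of stochastic differential equations.}
Given $T>0$ and $N\in\N$, put $\delta=T/N$ and $t_n=n\delta$. The Euler--Maruyama
scheme for \eqref{eq:SDE} with initial value $x_0$ is defined by $Y^N(0)=x_0$ and
\[
  Y^N(t_{n+1})=Y^N(t_n)+\mu(Y^N(t_n))\,\delta+B\bigl(W(t_{n+1})-W(t_n)\bigr).
\]
Our last result is Theorem~1.3 of~\cite{HHJ}.

\begin{theorem}[Convergence without a polynomial rate]\label{thm:euler}
Let $d=m=4$, $T>0$ and $x_0\in\R^4$. There exist a bounded smooth $\mu$ and a
symmetric nonnegative matrix $B$ such that
\[
  \lim_{N\to\infty}N^\alpha\,\E\bigl[\|X^{x_0}(T)-Y^N(T)\|\bigr]
  =\lim_{N\to\infty}N^\alpha\,\bigl\|\E[X^{x_0}(T)]-\E[Y^N(T)]\bigr\|
  =\begin{cases}0,&\alpha=0,\\ \infty,&\alpha>0.\end{cases}
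\]
\end{theorem}

Theorem~\ref{thm:euler} is proved in Section~\ref{sec:euler}. Lower bounds for
much larger classes of methods are known; see Jentzen, M\"uller-Gronbach and
Yaroslavtseva~\cite{JMY} and Gerencs\'er, Jentzen and Salimova~\cite{GJS} for
strong approximation, the latter in dimension two, and M\"uller-Gronbach and
Yaroslavtseva~\cite{MY} for quadrature. The examples in~\cite{JMY,GJS} have
oscillating drifts, like those in~\cite{HHJ}.

The proofs of the three theorems use only basic ODE theory, It\^o's formula and
the Markov property of \eqref{eq:SDE}.

\section{Counterexamples with degenerate additive noise}\label{sec:examples}

In this section $W$ is one-dimensional. The SDE associated with
\eqref{eq:examplePDE} is
\begin{equation}\label{eq:exampleSDE}
  dX_1^x(t)=\tanh\bigl(X_1^x(t)\exp(X_2^x(t)^3)\bigr)\,dt,\qquad
  dX_2^x(t)=dW(t),\qquad X^x(0)=x\in\R^2.
\end{equation}

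\begin{theorem}[A two-dimensional counterexample]\label{thm:example}
Let $T>0$, let $\chi\in\Ccpt(\R)$ be nonnegative and equal to $1$ on
$[-T-1,T+1]$, and set $\varphi(x)=x_1\chi(x_1)\chi(x_2)$. Then the semigroup of
\eqref{eq:exampleSDE} satisfies
\[
  (P_t\varphi)(h,0)-(P_t\varphi)(0,0)
  \ge\frac1{6\pi}\exp\Bigl(-\frac{12}{t}\,|\ln h|^{2/3}\Bigr)
\]
for all $t\in(0,T]$ and $h\in(0,1/e]$. In particular, for $t\in(0,T]$ the function
$P_t\varphi$ is not H\"older continuous in any neighbourhood of the origin, and
it has no partial derivative with respect to $x_1$ there at $x=0$.
\end{theorem}

We prove Theorem~\ref{thm:example} after the following lemma, which is the one
estimate behind all our examples. For $t>0$, $y\in\R$ and $h\in(0,1/e]$ put
\[
  g_{t,y}(h)=\exp\Bigl(-\frac{12}{t}\bigl(|\ln h|^{1/3}+|y|\bigr)^2\Bigr).
\]
The exponent is $o(|\ln h|)$ as $h\searrow0$, so that
\begin{equation}\label{eq:slow}
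  \lim_{h\searrow0}h^{-\alpha}g_{t,y}(h)=\infty\qquad\text{for all }\alpha>0.
\end{equation}

\begin{lemma}[A Gaussian lower bound]\label{lem:gauss}
For all $t>0$, $s\in[t/3,2t/3]$, $y\in\R$ and $h\in(0,1/e]$,
\[
  \E\Bigl[\one_{\{|W(t)|\le1\}}\tanh\bigl(h\exp([y+W(s)]^3)\bigr)\Bigr]
  \ge\frac{g_{t,y}(h)}{2\pi t}.
\]
\end{lemma}

\begin{proof}
Let $R=|\ln h|^{1/3}+|y|\ge1$. The random variable inside the expectation is
nonnegative, and it is at least $\tanh1>\frac12$ when $(W(s),W(t))$ lies in the
unit square $[R,R+1]\times[0,1]$. At a point $(a,b)$ of this square we have
$|a|\le2R$ and $|b-a|\le2R$, so the density of $(W(s),W(t))$ satisfies
\[
  \frac1{2\pi\sqrt{s(t-s)}}
  \exp\Bigl(-\frac{a^2}{2s}-\frac{(b-a)^2}{2(t-s)}\Bigr)
  \ge\frac1{\pi t}\exp\Bigl(-\frac{12R^2}{t}\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
For initial values on the $x_1$-axis we have $X_2=W$, and $X_1$ solves the ODE
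$z'=\tanh(z\exp(W^3))$. The solution starting at $0$ stays there, so
$(P_t\varphi)(0,0)=0$. By uniqueness, the solution starting at $h$ stays positive.
Its derivative thus lies in $(0,1)$, whence $h\le X_1^{(h,0)}(s)\le T+1$ for
$s\le T$. It follows that
\[
  \varphi\bigl(X^{(h,0)}(t)\bigr)=X_1^{(h,0)}(t)\,\chi(W(t))
  \ge\one_{\{|W(t)|\le1\}}\int_{t/3}^{2t/3}\tanh\bigl(h\exp(W(s)^3)\bigr)\,ds.
\]
Taking expectations and applying Lemma~\ref{lem:gauss} gives
$(P_t\varphi)(h,0)\ge g_{t,0}(h)/(6\pi)$, which is the stated bound. The remaining
assertions follow from \eqref{eq:slow}.
\end{proof}

\begin{remark}[Arbitrary moduli of continuity]
As in~\cite{JMY}, one may vary the amplifying factor. Given any modulus of
continuity $\omega$, choose $1\ge h_n\searrow0$ with $\omega(h_n)\le e^{-n^3}$
and a smooth $f>0$ with $f\ge1/h_n$ on $[n,n+1]$ for all $n\in\N$. If
$\exp(x_2^3)$ is replaced by $f(x_2)$, the same proof with $R=n$ gives
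$(P_t\varphi)(h_n,0)-(P_t\varphi)(0,0)\ge e^{-12n^2/t}/(6\pi)$, which is not
$O(\omega(h_n))$.
\end{remark}

In the rest of this section we spread the singularity over a dense set by
superposition, following \cite[Theorem~3.4]{HHJ}. Because $\tanh$ is increasing,
the summands cannot cancel.

\begin{proof}[Proof of Theorem~\ref{thm:nowhere}]
Let $(q_k)_{k\in\N}$ be dense in $\R$ with $|q_k|\le k$, and set
\[
  \mu(x)=\Bigl(\sum_{k=1}^\infty2^{-k}\tanh\bigl((x_3-q_k)\exp(x_2^3)\bigr),\,0,\,0\Bigr),
  \qquad B=\diag(0,1,0).
\]
We denote the only relevant component of the Brownian motion by $W$. All
derivatives of $\tanh$ are bounded, so on a compact set the derivatives of order
$j$ of the $k$th summand are $O(2^{-k}k^j)$. Hence $\mu$ is smooth, and
$\|\mu\|_\infty\le1$. The solution of \eqref{eq:SDE} is
\[
  X^x(t)=\Bigl(x_1+\int_0^t\mu_1\bigl(0,x_2+W(s),x_3\bigr)\,ds,\ x_2+W(t),\ x_3\Bigr).
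\]
Fix $t>0$ and choose $x\in O$ with $x_3=q_k$ for some $k$. For $h\in(0,1/e]$ let
$x^h=x+(0,0,h)$. Every summand is increasing in $x_3$ and the $k$th one vanishes
at $x_3=q_k$. Therefore
\[
  \Delta_h:=X_1^{x^h}(t)-X_1^x(t)
  \ge2^{-k}\int_0^t\tanh\bigl(h\exp([x_2+W(s)]^3)\bigr)\,ds\ge0.
\]
Let $\chi\in\Ccpt(\R)$ be nonnegative and equal to $1$ on $[-r,r]$, where
$r=\|x\|+t+1$, and put $\varphi(z)=z_1\chi(z_1)\chi(z_2)\chi(z_3)$. Then
$\varphi(X^{x^h}(t))-\varphi(X^x(t))=\Delta_h\,\chi(x_2+W(t))$. Thus both
$\E[\Delta_h]$ and $(P_t\varphi)(x^h)-(P_t\varphi)(x)$ are at least
\[
  \E\bigl[\one_{\{|W(t)|\le1\}}\Delta_h\bigr]\ge\frac{2^{-k}}{6\pi}\,g_{t,x_2}(h),
\]
by Lemma~\ref{lem:gauss}. In view of \eqref{eq:slow}, this finishes the proof.
\end{proof}

\section{Viscosity solutions of Kolmogorov equations}\label{sec:solutions}

The goal of this section is to show that $(P_t\varphi)(x)$ is the only bounded
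viscosity solution of \eqref{eq:PDE}. Throughout, $\mu$ is any bounded smooth
drift, $\varphi\in\Ccpt(\R^d)$, and $A=\frac12BB^*$, so that $\CL$ is the
generator of \eqref{eq:SDE}. We put $M=\|\mu\|_\infty$.

\subsection{Classical solutions and viscosity solutions}

\begin{definition}[Notions of solution]\label{def:solution}
Let $v\colon[0,\infty)\times\R^d\to\R$ be continuous with $v(0,\cdot)=\varphi$.
We call $v$ a \emph{classical solution} of \eqref{eq:PDE} if $v\in C^{1,2}(Q)$ and
$\partial_tv=\CL v$ on $Q$. We call $v$ a \emph{viscosity solution} of
\eqref{eq:PDE} if, for every $\psi\in C^2(Q)$, we have
$(\partial_t-\CL)\psi\le0$ at each local maximum point of $v-\psi$ in $Q$ and
$(\partial_t-\CL)\psi\ge0$ at each local minimum point.
\end{definition}

Definition~4.1 in~\cite{HHJ} is phrased with global extrema at which $v=\psi$. The
normalization is irrelevant, since $\partial_t-\CL$ annihilates constants. We prove
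existence for local extrema and use only global extrema to prove uniqueness, so
both formulations are covered.

At a local maximum point of $v-\psi$ near which $v$ is $C^{1,2}$, the first
derivatives of $v-\psi$ vanish and $\Hess_x(v-\psi)\le0$. As $A\ge0$, at such a
point
\begin{equation}\label{eq:touch}
  (\partial_t-\CL)\psi\le(\partial_t-\CL)v,
\end{equation}
and the reverse inequality holds at a local minimum point. In particular, every
classical solution is a viscosity solution.

\subsection{Drifts with compact support}

The next lemma is Kolmogorov's backward equation in a classical setting. We
include the proof, which is short for additive noise.

\begin{lemma}[Smooth solutions]\label{lem:smooth}
If $\mu$ has compact support, then $u(t,x)=(P_t\varphi)(x)$ is smooth on $Q$ and is
a classical solution of \eqref{eq:PDE}.
\end{lemma}

\begin{proof}
Let $C_b^\infty$ be the space of smooth functions on $\R^d$ whose derivatives of
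all orders $j\ge0$ are bounded. The process $X^x-BW$ solves the ODE
$z'=\mu(z+BW(t))$, and the $z$-derivatives of the right-hand side are bounded
independently of $t$ and of the path. By smooth dependence on the initial value
and Gronwall's inequality, each $x$-derivative of $X^x(t)$ of order $j\ge1$ is
continuous in $(t,x)$ and is bounded on $[0,T]\times\R^d$ by a deterministic
constant, for every $T$. Hence for $f\in C_b^\infty$ we have
$P_tf\in C_b^\infty$, and all $x$-derivatives of $(P_tf)(x)$ are continuous in
$(t,x)$. It\^o's formula gives
\begin{equation}\label{eq:ito}
  P_tf=f+\int_0^tP_s\CL f\,ds,\qquad f\in C_b^\infty.
\end{equation}
Since $\CL$ maps $C_b^\infty$ into itself, $\partial_t^ju=P_t\CL^j\varphi$ for all
$j$, and so $u$ is smooth. Finally, $u(t+s,\cdot)=P_s[u(t,\cdot)]$ by the Markov
property. Differentiating at $s=0$, by means of \eqref{eq:ito} with
$f=u(t,\cdot)$, yields $\partial_tu=\CL u$.
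\end{proof}

\subsection{Existence and uniqueness for bounded drifts}

\begin{theorem}[Existence and uniqueness of bounded viscosity solutions]
\label{thm:viscosity}
The function $u(t,x)=(P_t\varphi)(x)$ is the unique bounded viscosity solution of
\eqref{eq:PDE}.
\end{theorem}

\begin{proof}
\emph{Step 1: Truncation.}
For $n\in\N$ choose a smooth compactly supported drift $\mu_n$ that agrees with
$\mu$ on $\{\|x\|\le n\}$, and let $u_n$ be the function that
Lemma~\ref{lem:smooth} associates with $\mu_n$. Then $u_n$ is smooth on $Q$,
$|u_n|\le\|\varphi\|_\infty$, $u_n(0,\cdot)=\varphi$, and
\begin{equation}\label{eq:un}
  (\partial_t-\CL)u_n=0\qquad\text{on }(0,\infty)\times\{\|x\|<n\}.
\end{equation}
The solutions of \eqref{eq:SDE} with the drifts $\mu$ and $\mu_n$ coincide as long
as the former stays in $\{\|x\|<n\}$. Consequently
\[
  |u(t,x)-u_n(t,x)|
  \le2\|\varphi\|_\infty\,\P\Bigl[\|x\|+Mt+\max_{s\le t}\|BW(s)\|\ge n\Bigr],
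\]
and $u_n\to u$ uniformly on compact subsets of $[0,\infty)\times\R^d$. In
particular, $u$ is bounded and continuous, and $u(0,\cdot)=\varphi$.

\smallskip
\emph{Step 2: Existence.}
We use the standard stability argument (cf.\ \cite[Section~6]{CIL}). Let
$\psi\in C^2(Q)$ and let $u-\psi$ have a local maximum at $z_0\in Q$. Adding
$\|z-z_0\|^4$ to $\psi$ does not change $(\partial_t-\CL)\psi(z_0)$, so we may
assume that $z_0$ is the only maximum point of $u-\psi$ on some closed ball
$D\subset Q$ centred at $z_0$. Let $z_n$ be a maximum point of $u_n-\psi$ on $D$.
By uniform convergence, every limit point of $(z_n)$ maximizes $u-\psi$ on $D$, and
hence $z_n\to z_0$. For large $n$ the point $z_n$ is interior to $D$, and
\eqref{eq:touch} and \eqref{eq:un} give $(\partial_t-\CL)\psi(z_n)\le0$. Letting
$n\to\infty$ we obtain $(\partial_t-\CL)\psi(z_0)\le0$. Local minima are treated
in the same way.

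\smallskip
\emph{Step 3: Uniqueness.}
Let $v$ be a bounded viscosity solution. Put $\rho=2\tr A+M+1$ and
$V(t,x)=e^{\rho t}(1+\|x\|^2)$. Since $2\langle\mu(x),x\rangle\le M(1+\|x\|^2)$,
\[
  (\partial_t-\CL)V=\rho V-e^{\rho t}\bigl(2\tr A+2\langle\mu(x),x\rangle\bigr)\ge V>0.
\]
Fix $\eps>0$. The set
\[
  K=\bigl\{(t,x)\in[0,\infty)\times\R^d:\
  \eps V(t,x)\le\|v\|_\infty+\|\varphi\|_\infty\bigr\}
\]
is compact and does not depend on $n$. Let $n$ be so large that $\|x\|<n$ on $K$.
The continuous function $v-u_n-\eps V$ is negative outside $K$ and at $t=0$. If it
were positive somewhere, it would therefore attain its global maximum at a point
$z\in K\cap Q$. Definition~\ref{def:solution} with $\psi=u_n+\eps V$, together with
\eqref{eq:un}, would then give
\[
  0\ge(\partial_t-\CL)(u_n+\eps V)(z)=\eps\,(\partial_t-\CL)V(z)>0,
\]
which is absurd. Thus $v\le u_n+\eps V$ everywhere. Letting first $n\to\infty$ and
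then $\eps\searrow0$ shows that $v\le u$. The same argument for $-v$ and
$-\varphi$ shows that $v\ge u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\mu(x)=(\tanh(x_1\exp(x_2^3)),0)$, $A=\diag(0,\frac12)$ and the function
$\varphi$ of Theorem~\ref{thm:example} with $T=1$. By Theorem~\ref{thm:viscosity},
$u(t,x)=(P_t\varphi)(x)$ is the unique bounded viscosity solution of
\eqref{eq:PDE}. By Theorem~\ref{thm:example}, $u(1,\cdot)$ is neither H\"older
continuous near the origin nor differentiable at the origin. A bounded classical
solution would be a bounded viscosity solution and hence equal to $u$, so there is
none.
\end{proof}

\begin{remark}[The dimension is minimal]\label{rem:dimension}
Let $d=1$. If $A=0$, then $u$ is the composition of $\varphi$ with the smooth flow
of $\mu$. If $A>0$, then Step~1 shows that $u$ is a distributional solution of a
uniformly parabolic equation with smooth coefficients, and such solutions are
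smooth \cite[Theorem~1.1]{Hormander}. In both cases $u$ is a bounded classical
solution.
\end{remark}

\section{Slow convergence of the Euler--Maruyama scheme}\label{sec:euler}

As in \cite[Section~5]{HHJ}, we feed a deterministic quadrature error into the
amplifying factor. We take the error made in integrating a linear function. It is
known exactly, so no quadrature estimates are needed.

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
After translating $\mu$ we may assume that $x_0=0$. Let $\theta\in\Ccpt(\R)$
satisfy $\theta(r)=2r$ for $r\in[0,T]$, and set
\[
  \mu(x)=\Bigl(\tanh\bigl((x_4^2-x_3)\exp(x_2^3)\bigr),\ 0,\ \theta(x_4),\ 1\Bigr),
  \qquad B=\diag(0,1,0,0).
\]
The exact solution on $[0,T]$ is $X^0(t)=(0,W_2(t),t^2,t)$. For the Euler scheme we
have $Y_2^N(t_n)=W_2(t_n)$, $Y_4^N(t_n)=t_n$ and
$Y_3^N(t_n)=\sum_{j=0}^{n-1}2t_j\delta=t_n^2-\delta t_n$. Hence
\[
  Y^N(T)-X^0(T)=(Z_N,0,-\delta T,0),\qquad
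  Z_N=\delta\sum_{n=0}^{N-1}\tanh\bigl(\delta t_n\exp(W_2(t_n)^3)\bigr)\ge0.
\]
Both the strong and the weak error thus lie between $\E[Z_N]$ and
$\E[Z_N]+\delta T$. Since
\[
  Z_N\le T\tanh\Bigl(\delta T\max_{s\le T}\exp(W_2(s)^3)\Bigr),
\]
dominated convergence gives $\E[Z_N]\to0$. This settles the case $\alpha=0$.

Now let $N\ge3$ be so large that $h_N:=T^2/(3N)\le1/e$. At least
$\lfloor N/3\rfloor\ge N/6$ of the points $t_n$ lie in $[T/3,2T/3]$, and each of
them satisfies $\delta t_n\ge h_N$. Lemma~\ref{lem:gauss} therefore yields
\[
  \E[Z_N]\ge\delta\cdot\frac N6\cdot\frac{g_{T,0}(h_N)}{2\pi T}
  =\frac{g_{T,0}(h_N)}{12\pi}.
\]
By \eqref{eq:slow}, $N^\alpha\,\E[Z_N]\to\infty$ for every $\alpha>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHJ}
C.~Beck, M.~Hutzenthaler and A.~Jentzen.
On nonlinear Feynman--Kac formulas for viscosity solutions of semilinear parabolic
partial differential equations. arXiv:2004.03389 (2020).

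\bibitem{Chak}
M.~Chak.
Regularity preservation in Kolmogorov equations for non-Lipschitz coefficients
under Lyapunov conditions. arXiv:2209.05436 (2022).

\bibitem{CIL}
M.~G.~Crandall, H.~Ishii and P.-L.~Lions.
User's guide to viscosity solutions of second order partial differential equations.
\emph{Bull. Amer. Math. Soc.} \textbf{27} (1992), 1--67.

\bibitem{GJS}
M.~Gerencs\'er, A.~Jentzen and D.~Salimova.
On stochastic differential equations with arbitrarily slow convergence rates for
strong approximation in two space dimensions. arXiv:1702.03229 (2017).

\bibitem{HHJ}
M.~Hairer, M.~Hutzenthaler and A.~Jentzen.
Loss of regularity for Kolmogorov equations.
\emph{Ann. Probab.} \textbf{43} (2015), 468--527.

\bibitem{Hormander}
L.~H\"ormander.
Hypoelliptic second order differential equations.
\emph{Acta Math.} \textbf{119} (1967), 147--171.

\bibitem{JKMY}
A.~Jentzen, B.~Kuckuck, T.~M\"uller-Gronbach and L.~Yaroslavtseva.
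Counterexamples to local Lipschitz and local H\"older continuity with respect to
the initial values for additive noise driven stochastic differential equations
with smooth drift coefficient functions with at most polynomially growing
derivatives. arXiv:2001.03472 (2020).

\bibitem{JMY}
A.~Jentzen, T.~M\"uller-Gronbach and L.~Yaroslavtseva.
On stochastic differential equations with arbitrary slow convergence rates for
strong approximation. \emph{Commun. Math. Sci.} \textbf{14} (2016), 1477--1500.

\bibitem{Krylov}
N.~V.~Krylov.
Uniqueness for $L_p$-viscosity solutions for uniformly parabolic Isaacs equations
with measurable lower order terms. arXiv:1710.09353 (2017).

\bibitem{Lions}
P.-L.~Lions.
Optimal control of diffusion processes and Hamilton--Jacobi--Bellman equations.
Part~2: Viscosity solutions and uniqueness.
\emph{Comm. Partial Differential Equations} \textbf{8} (1983), 1229--1276.

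\bibitem{MY}
T.~M\"uller-Gronbach and L.~Yaroslavtseva.
On hard quadrature problems for marginal distributions of SDEs with bounded smooth
coefficients. arXiv:1603.08686 (2016).

\end{thebibliography}

\end{document}
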